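\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\theointro}[2]{\vskip .25cm\noindent{\bf Theorem #1.\ }{\it #2}\vskip .25cm}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\def\rn{\mathbb R}
\def\cn{\mathbb C}
\def\zn{\mathbb Z}
\def\g{\mathfrak g}
\def\n{\mathfrak n}
\def\N{\mathcal N}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}

\title{Solvable Lie groups without harmonic morphisms}
\author{Claude}
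\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, all left-invariant metrics on almost Abelian Lie groups which admit a non-constant local harmonic morphism to a surface. Whenever a local solution exists, there is an explicit global one. This yields continuous families of solvable Lie groups, in each dimension $m\ge 3$, with no local solutions for any left-invariant metric. We then give an algebraic obstruction valid on every solvable Lie group. It shows that a $5$-dimensional homogeneous Einstein manifold carries no local solutions.
\end{abstract}

\maketitle

\section{Introduction}

A complex-valued harmonic morphism is a harmonic function whose square is also harmonic. Its regular fibres are minimal submanifolds of codimension two. Since one function has to satisfy two equations, it is a non-trivial problem to decide whether a given Riemannian manifold carries any non-constant solution, even on a small open set. Our general reference for the subject is \cite{BW-book}.

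Many existence results are known for homogeneous spaces. Gudmundsson and Svensson \cite{GS1} constructed solutions on large classes of solvable Lie groups, and their methods were extended in \cite{GN}. Burstall \cite{Bur} completed the proof of existence on the irreducible symmetric spaces. Gudmundsson and Munn \cite{GM} have recently treated all isotropy irreducible spaces.

Much less is known about non-existence. Baird and Wood \cite{BW} showed that $Sol$ has no local solutions. By Theorem 13.6 of \cite{GS1}, a $3$-dimensional centerless solvable Lie group with a local solution has constant curvature, and the classification in dimension three was finished in \cite{GS2}. These proofs use the fact that a $3$-manifold of non-constant curvature has at most two conformal foliations by geodesics, which forces every solution to be left-invariant. This fails in higher dimensions. There, Nordstr\"om has found Riemannian Lie groups with no \emph{left-invariant} solutions \cite{Nor1}, and a homogeneous Einstein manifold with no solutions having \emph{totally geodesic fibres} \cite{Nor2}.

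In this paper we make no assumption on the solutions. A Lie algebra is \emph{almost Abelian} if it has an Abelian ideal of codimension one. Every $3$-dimensional solvable Lie algebra is of this kind, so the following result extends Theorem 13.6 of \cite{GS1} to all dimensions.

\theointro{\ref{theo:main}}{Let $G$ be a simply connected Lie group with a left-invariant metric, whose Lie algebra has an Abelian ideal $\n\neq0$ of codimension one. Let $e_0$ be a unit normal to $\n$ and $A=\ad_{e_0}|_\n$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] Some connected open subset of $G$ admits a non-constant harmonic morphism to a surface.
\item[(ii)] There is a submersive harmonic morphism $G\to\cn$ whose fibres form a left-invariant foliation.
\item[(iii)] The transpose $A^\top$ has an isotropic eigenvector in $\n^\cn$, or $\trace A$ is an eigenvalue of $A$.
\end{enumerate}}

In each dimension $m\ge3$ we thereby obtain compact solvmanifolds, and homogeneous spaces of negative curvature, without local solutions. To our knowledge these are the first such homogeneous examples of dimension greater than three. The theorem suggests the following statement.

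\begin{conjecture}\label{conj}
If a solvable Lie group with a left-invariant metric admits a non-constant local harmonic morphism to a surface, then it carries a left-invariant conformal foliation with minimal leaves of codimension two.
\end{conjecture}

We do not prove this beyond the almost Abelian case. For arbitrary solvable groups we obtain a weaker algebraic condition, see Theorem \ref{theo:general}. It is strong enough to remove the assumption on the fibres in Nordstr\"om's Einstein example. Hence the existence theorems for symmetric and isotropy irreducible spaces do not extend to homogeneous Einstein manifolds.

\theointro{\ref{theo:Einstein}}{There is a $5$-dimensional Einstein solvmanifold on which every local harmonic morphism to a surface is constant. No homogeneous Einstein manifold of dimension $2$, $3$ or $4$ has this property.}

Our method is to follow a solution along the complex null geodesics tangent to its gradient. The idea of using monodromy along complex trajectories as an obstruction comes from the theory of non-integrability of Ziglin, Morales-Ruiz and Ramis, see \cite{MR}. The cones in Section \ref{sec:general} are modelled on the involutive characteristic varieties of \cite{Gab}. No results from these two papers are needed.

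\section{Harmonic Morphisms}

A map between Riemannian manifolds is a \emph{harmonic morphism} if it pulls local harmonic functions back to harmonic functions. For local questions a surface as codomain may be replaced by $\cn$. Let $\tau$ be the Laplacian and put $\kappa(\phi,\psi)=g(\operatorname{grad}\phi,\operatorname{grad}\psi)$, extended complex bilinearly. We use the following case of the characterization by Fuglede and Ishihara.

\begin{theorem}\cite{Fug,Ish}
A function $\phi:(M,g)\to\cn$ is a harmonic morphism if and only if $\tau(\phi)=0$ and $\kappa(\phi,\phi)=0$.
\end{theorem}

Left-invariant metrics are real analytic, and hence so are their harmonic functions. We always extend these holomorphically to a complex neighbourhood, where the same equations hold. All scalar products $\ip\cdot\cdot$ are extended complex bilinearly, and a vector $\xi\ne0$ is \emph{isotropic} if $\ip\xi\xi=0$. For a symmetric bilinear form $q$ we write $q(v)=q(v,v)$.

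We need two classical facts. The first is the reason why the fibres of Gauss maps are linear.

\begin{lemma}\label{lemm:fibres}
Let $\N\subset\cn^n\times\cn^n$ be a complex Lagrangian submanifold for $\sum d\xi_i\wedge d\nu_i$, to which the vector field $(\xi,0)$ is tangent. If the projection $(\xi,\nu)\mapsto\nu$ has constant rank on $\N$, then locally its fibres are open subsets of linear subspaces of $\cn^n$.
\end{lemma}

\begin{proof}
Locally the image is a submanifold $V$. As $\N$ is Lagrangian, $(w,0)$ is tangent to $\N$ at $(\xi,\nu)$ if and only if $w\perp T_\nu V$. So the fibre over $\nu$ has the constant tangent space $(T_\nu V)^\perp$, and this contains $\xi$.
\end{proof}

The second follows by diagonalizing $L$. Determinants of forms are taken in any fixed basis, and equal $1$ on the zero space.

\begin{lemma}\label{lemm:coefficient}
Let $K,L$ be symmetric bilinear forms and $r$ be the rank of $L$. The coefficient of $s^r$ in $\det(K+sL)$ is $c\cdot\det(K|_{\ker L})$, where $c\neq0$ is independent of $K$.
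\end{lemma}

\section{The Almost Abelian Lie Group $G_A$}

For a real $n\times n$ matrix $A$, let $G_A=\rn\times\rn^n$ with the product
$$(t,x)(t',x')=(t+t',x+e^{tA}x').$$
We declare the left-invariant frame $\partial_t,e^{tA}e_1,\dots,e^{tA}e_n$ to be orthonormal. Every Riemannian Lie group in Theorem \ref{theo:main} is of this form. Put
$$B=A^\top,\qquad \rho=\trace A,\qquad q_t(v,w)=\ip{e^{tB}v}{e^{tB}w}.$$
If $\nabla$ is the Euclidean gradient in $x$, then
\begin{equation}\label{eq:operators}
\kappa(\phi,\phi)=\phi_t^2+q_t(\nabla\phi),\qquad
\tau(\phi)=e^{\rho t}\partial_t(e^{-\rho t}\phi_t)+q_t(\nabla)\phi .
\end{equation}
The next solutions are of known types, compare \cite{GS1,GN,Bur}.

\begin{proposition}\label{prop:existence}
If $\xi$ is an isotropic eigenvector of $B$, put $\phi=\ip\xi x$. If $\xi$ is a real unit vector with $B\xi=\rho\xi$, put
$$\phi=\ip\xi x+i\int_0^te^{\rho s}ds.$$
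In both cases $\phi:G_A\to\cn$ is a submersive harmonic morphism whose fibres form a left-invariant foliation.
\end{proposition}

\begin{proof}
We have $q_t(\xi)=0$ and $q_t(\xi)=e^{2\rho t}$, respectively, so both expressions in (\ref{eq:operators}) vanish. The gradient of $\phi$ is nowhere zero, and each left translation changes $\phi$ to a function of the form $a\phi+b$.
\end{proof}

From now until the end of Section \ref{sec:periods} we assume that
\begin{equation}\tag{H}
\text{$B$ has no isotropic eigenvector, and $\rho$ is not an eigenvalue of $B$.}
\end{equation}
The variable $t$ is complex, and a prime denotes $\partial/\partial t$.

\begin{lemma}\label{lemm:growth}
\begin{enumerate}
\item[(i)] For $\xi\ne0$ the function $e^{-2\rho t}q_t(\xi)$ is not constant. In particular, $q_t(\xi)$ does not vanish identically.
\item[(ii)] There is a ray in $\cn$ along which $q_t(v,w)^2=O\big(q_t(v)q_t(w)\big)$ as $t\to\infty$, for all non-zero $v,w\in\cn^n$.
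\end{enumerate}
\end{lemma}

\begin{proof}
Choose the ray so that $\operatorname{Re}(\lambda t)$ is different for different eigenvalues $\lambda$ of $B$. By the Jordan decomposition, along the ray
$$e^{tB}\xi=t^ke^{\lambda t}(\eta+o(1)),\qquad q_t(\xi)=t^{2k}e^{2\lambda t}(\ip\eta\eta+o(1)),$$
for some $k\ge0$ and some eigenvector $\eta$ with eigenvalue $\lambda$. By (H) we have $\ip\eta\eta\neq0$ and $\lambda\neq\rho$, which gives (i). Furthermore $|q_t(\xi)|$ is comparable to the squared Hermitian norm of $e^{tB}\xi$, so (ii) follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{The Determinant Identity}

In this section we turn a local harmonic morphism into an identity between functions of $t$. For $\xi\in\cn^n$ with $q_0(\xi)\ne0$ and $t$ near $0$, put
$$h(t,\xi)=\sqrt{-q_t(\xi)},\qquad F(t,\xi)=\int_0^th(s,\xi)\,ds.$$
Let $\nabla F$ and $M=M(t,\xi)$ be the gradient and the Hessian of $F$ with respect to $\xi$. As $F$ is homogeneous of degree one, $M(\xi,\cdot)=0$. These functions continue analytically along every path in the $t$-plane avoiding the zeros of $q_t(\xi)$.

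\begin{proposition}\label{prop:identity}
Suppose that $G_A$ has a non-constant local harmonic morphism. Then there are a ball $D\subset\cn^d$ and holomorphic maps $\xi:D\to\cn^n$ and $\psi:D\to\cn$ with the following properties, where subscripts denote derivatives in $z\in D$. The vectors $\xi,\xi_1,\dots,\xi_d$ are linearly independent, $q_0(\xi)\ne0$, and for all $y$ in the affine space
$$E_z=\{y\in\cn^n\ |\ \ip\xi y=\psi,\ \ip{\xi_i}y=\psi_i\ \text{for } i=1,\dots,d\}$$
we have
\begin{equation}\label{eq:identity}
\det\big(\psi_{ij}-\ip{\xi_{ij}}y+M(t,\xi)(\xi_i,\xi_j)\big)=\mu(z,y)\,\frac{e^{\rho t}}{h(t,\xi)}.
\end{equation}
Here $\mu(z,\cdot)$ is a non-zero polynomial on $E_z$.
\end{proposition}

\begin{proof}
Let $\phi$ be the solution. If $\phi_t$ vanished identically, then $\nabla\phi$ would be independent of $t$ with $q_t(\nabla\phi)=0$, and $\phi$ would be constant by Lemma \ref{lemm:growth}. After a left translation we may therefore assume that $\phi_t\ne0$ near the origin. For a suitable branch of $h$ we then have $\phi_t+h(t,\nabla\phi)=0$. The characteristics of this equation are
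$$x(t,y)=y+\nabla F(t,\nabla\phi(0,y)),$$
and $\nabla\phi$ is constant along them. By (\ref{eq:operators}), the equation $\tau(\phi)=0$ is the continuity equation $u_t+\operatorname{div}(ux')=0$ for the density $u=e^{-\rho t}\phi_t$. Hence
\begin{equation}\label{eq:Jacobian}
\det\frac{\partial x}{\partial y}=e^{\rho t}\,\frac{h(0,\nabla\phi(0,y))}{h(t,\nabla\phi(0,y))}.
\end{equation}

Let $\Sigma\subset\cn^n$ be a level hypersurface of $\phi(0,\cdot)$. Shrink it so that its Gauss map $y\mapsto[\nabla\phi(0,y)]\in\cn P^{n-1}$ has constant rank $d$ and connected fibres. Write this map as $[\xi(z(y))]$, where $z:\Sigma\to D$ is a submersion and $[\xi]$ is an immersion. Since $T_y\Sigma=\xi^\perp$, the function $\ip\xi y$ is constant on the fibres of $z$. Call it $\psi(z)$. Differentiation gives $\ip{\xi_i}y=\psi_i$. Thus the fibre over $z$ lies in $E_z$, and it is open there as both have dimension $n-1-d$. Differentiating once more we get
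$$\ip{\xi_i}v=\sum_jR_{ij}\,dz_j(v)\quad(v\in T_y\Sigma),\qquad R_{ij}=\psi_{ij}-\ip{\xi_{ij}}y.$$
The $\xi_i$ define independent linear forms on $\xi^\perp$, so $R$ is invertible.

The operator $\partial x/\partial y-I$ takes values in $\xi^\perp$. So its restriction to $T_y\Sigma$ determines the left-hand side of (\ref{eq:Jacobian}). By homogeneity this restriction is $v\mapsto\sum_jdz_j(v)M\xi_j$, where $M=M(t,\xi(z))$. The identity $\det(I+PQ)=\det(I+QP)$ now gives
$$\det\frac{\partial x}{\partial y}=\det\big(\delta_{ij}+dz_i(M\xi_j)\big)=\frac{\det(R_{ij}+M(\xi_i,\xi_j))}{\det R}.$$
This proves (\ref{eq:identity}) on an open subset of $E_z$, with $\mu=h(0,\xi)\det R$. Both sides are polynomial in $y$.
\end{proof}

Note that $d\ge1$, since otherwise (\ref{eq:identity}) contradicts Lemma \ref{lemm:growth}. We call a vector $\xi$ \emph{simple} if $q_0(\xi)\ne0$ and the entire function $t\mapsto q_t(\xi)$ has no multiple zero.

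\begin{lemma}\label{lemm:simple}
In Proposition \ref{prop:identity}, $\xi(z)$ is simple for almost all $z\in D$.
\end{lemma}

\begin{proof}
Otherwise the analytic set $\{q_t(\xi(z))=q_t'(\xi(z))=0\}\subset\cn\times D$ projects onto a set of positive measure in $D$. Sard's theorem, applied to its smooth strata, gives a local holomorphic section $t_0(z)$. After shrinking, the zero $t_0(z)$ has a constant finite order $k\ge2$. Continue (\ref{eq:identity}) to a point near this zero. There
$$f(t,z):=\psi(z)+F(t,\xi(z))=f_0(z)+(t-t_0(z))^{1+k/2}f_1(t,z)$$
with $f_0,f_1$ holomorphic. As $k\ge2$, the functions $f,f_i,f_{ij}$ are bounded when $z$ is fixed and $t\to t_0(z)$.

With $x=y+\nabla F$, the matrix in (\ref{eq:identity}) equals $f_{ij}-\ip{\xi_{ij}}x$, and the condition $y\in E_z$ reads $\ip\xi x=f$, $\ip{\xi_i}x=f_i$. These equations have a bounded solution $x_0(t)$. Write $x=x_0(t)+\nu$ with $\nu\perp\xi,\xi_1,\dots,\xi_d$. The left-hand side of (\ref{eq:identity}) is then a polynomial in $\nu$ with bounded coefficients. The top homogeneous part of a polynomial is unchanged by translations. So the top part of the right-hand side is a fixed non-zero polynomial times $e^{\rho t}/h$. This is unbounded, a contradiction.
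\end{proof}

\section{Admissible Subspaces}

We now replace the cone over $\xi(D)$ by a linear subspace, on which $\xi$ can be varied globally. The determinant may become zero in this process. What survives is the conclusion of Lemma \ref{lemm:simple}.

\begin{lemma}\label{lemm:rank}
Let $W\subset\cn^n$ be a non-zero subspace in which the simple vectors have positive measure. Then almost every vector of $W$ is simple. If $\dim W\ge2$, then $q_t|_W$ has rank at least $2$ for generic $t$.
\end{lemma}

\begin{proof}
We may assume $\dim W\ge2$. Suppose that the rank is at most $1$ for all $t$. For independent $v,w\in W$ we then have
$$q_t(v-sw)=q_t(w)(m(t)-s)^2,\qquad m(t)=q_t(v,w)/q_t(w).$$
The meromorphic function $m$ is not constant, by Lemma \ref{lemm:growth}. By Picard's theorem $v-sw$ is simple for at most two values of $s$. So the simple vectors have measure zero, which is false.

Next suppose that the non-simple vectors have positive measure. As in the proof of Lemma \ref{lemm:simple}, $q_t(\xi)$ has a multiple zero $t_0(\xi)$ depending holomorphically on $\xi$ in an open subset of $W$. Differentiating $q_{t_0(\xi)}(\xi)=0$ shows that $\xi$ lies in the kernel of $q_{t_0(\xi)}|_W$. If $t_0$ is constant, then no vector of $W$ is simple. Otherwise the kernel of $q_t|_W$ contains a hypersurface for an open set of $t$, so the rank is at most $1$. Both cases have been excluded.
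\end{proof}

\begin{definition}
A non-zero subspace $W\subset\cn^n$ is \emph{admissible} if almost all its vectors are simple and, for each $\xi$ in some non-empty open subset of $W$, there is a symmetric bilinear form $C$ on $W/\cn\xi$ such that
\begin{equation}\label{eq:admissible}
e^{-\rho t}\,h(t,\xi)\,\det\big(C+M(t,\xi)|_{W/\cn\xi}\big)\quad\text{is independent of $t$.}
\end{equation}
The constant may be zero, and no regularity of $C$ in $\xi$ is required.
\end{definition}

\begin{lemma}\label{lemm:Zariski}
If $W$ is admissible, then a form $C$ satisfying (\ref{eq:admissible}) exists for every $\xi$ in a dense Zariski open subset of $W$.
\end{lemma}

\begin{proof}
For $\xi$ outside a fixed hyperplane of $W$, identify $W/\cn\xi$ with that hyperplane. The Taylor coefficients at $t=0$ of $h(t,\xi)/h(0,\xi)$ and of $h(0,\xi)M(t,\xi)$ are regular functions on $\{q_0(\xi)\ne0\}$. So (\ref{eq:admissible}) is an algebraic condition on the pair $(\xi,h(0,\xi)C)$. By Chevalley's theorem the set of $\xi$ for which it can be met is constructible, and it has interior points.
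\end{proof}

\begin{proposition}\label{prop:admissible}
If $G_A$ has a non-constant local harmonic morphism, then there is an admissible subspace.
\end{proposition}

\begin{proof}
The vectors $c\,\xi(z)$, $c\neq 0$, of Proposition \ref{prop:identity} locally form a submanifold $\Xi$ of $\cn^n$. Its conormal bundle
$$\N=\{(\xi,\nu)\ |\ \xi\in\Xi,\ \nu\perp T_\xi\Xi\}$$
is Lagrangian and tangent to $(\xi,0)$. A vector $(w,0)$ is tangent to $\N$ exactly when $w$ lies in the kernel of the second fundamental form $L_\nu$ on $T_\xi\Xi$. At $\xi(z)$ this is given by $L_\nu(\xi,\cdot)=0$ and $L_\nu(\xi_i,\xi_j)=\ip{\xi_{ij}}\nu$.

Pass to an open subset of $\N$ where $L_\nu$ has constant rank. By Lemma \ref{lemm:fibres}, the fibre over $\nu$ is open in a linear subspace $W$, and $W=\ker L_\nu$ at each of its points. Replace $y$ by $y-s\nu$ in (\ref{eq:identity}) and apply Lemma \ref{lemm:coefficient}. This gives (\ref{eq:admissible}) at each point of the fibre, the condition being invariant under scaling of $\xi$.

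By Lemma \ref{lemm:simple} and Fubini's theorem, some fibre consists almost entirely of simple vectors. By Lemma \ref{lemm:rank} the corresponding $W$ is admissible.
\end{proof}

Let $\gamma$ be a closed curve in the $t$-plane, avoiding the zeros of $q_t(\xi_0)$, on which $h(t,\xi_0)$ has a continuous branch. For $\xi$ near $\xi_0$ we call
$$p(\xi)=\oint_\gamma h(t,\xi)\,dt$$
a \emph{period}. It is holomorphic and homogeneous of degree one. A subspace $W$ has \emph{linear periods} if, for every $\xi_0\in W$, all periods at $\xi_0$ restrict to linear functions on $W$.

\begin{proposition}\label{prop:minimal}
An admissible subspace $W$ of least dimension has linear periods, and $\dim W\ge3$.
\end{proposition}

\begin{proof}
Suppose that a period $p$ is not linear on $W$. Choose an open subset of its domain in $W$, contained in the set of Lemma \ref{lemm:Zariski}, on which the Hessian $L$ of $p|_W$ has constant rank $r>0$. Join $\gamma$ to $0$ by a path and continue (\ref{eq:admissible}) $k$ times around $\gamma$. Then $h$ is unchanged and, for a suitable orientation, $M$ becomes $M+kL$. So $e^{-\rho t}h\det(C+M+kL)$ is independent of $t$ for all $k\in\zn$. By Lemma \ref{lemm:coefficient}, condition (\ref{eq:admissible}) holds at $\xi$ for the subspace $\ker L(\xi)$.

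Apply Lemma \ref{lemm:fibres} to $\N=\{(\xi,\nu)\ |\ \xi\in W,\ \ip\nu\cdot|_W=dp(\xi)\}$. It shows that the level sets of $dp$ are locally open subsets of linear subspaces $W_1$, with $W_1=\ker L$ along them. By Fubini's theorem and Lemma \ref{lemm:rank}, one of these subspaces is admissible. Its dimension is $\dim W-r$, which contradicts minimality.

If $\dim W=1$, then (\ref{eq:admissible}) contradicts Lemma \ref{lemm:growth}. Suppose that $\dim W=2$. Let $\delta(t)$ be the determinant of $q_t|_W$, which is not identically zero by Lemma \ref{lemm:rank}. For $w\in W$ independent of $\xi$ we have
$$M'(w,w)=\frac{q_t(\xi)q_t(w)-q_t(\xi,w)^2}{h^3}=\frac{c\,\delta(t)}{h^3},\qquad c\ne0.$$
Put $\tilde q_t=e^{-2\rho t}q_t$. Differentiating $C(w,w)+M(w,w)=\mu e^{\rho t}/h$ gives
$$2c\,\delta(t)=\mu\, e^{3\rho t}\,\tilde q_t'(\xi).$$
Hence $\mu\neq0$, and $\tilde q_t'(\xi)=b(\xi)e^{-3\rho t}\delta(t)$ for $\xi$ in an open set. Fixing $t$ shows that $b$ is a quadratic form, so the relation holds on all of $W$. At a non-trivial zero $\xi$ of $b$ the function $\tilde q_t(\xi)$ is constant. This contradicts Lemma \ref{lemm:growth}.
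\end{proof}

\section{Linear Periods}\label{sec:periods}

In this section $V\subset\cn^n$ is a $3$-dimensional subspace with linear periods, and $q_t$ is restricted to $V$. We first show that the envelope of the conics $q_t=0$ consists of straight lines.

\begin{lemma}\label{lemm:tangent}
Let $\xi_0\in V$ satisfy $q_{t_0}(\xi_0)=q'_{t_0}(\xi_0)=0$, and let the linear form $\ell=q_{t_0}(\xi_0,\cdot)$ be non-zero on $V$. If $(t_1,\xi_1)\in\cn\times V$ is close to $(t_0,\xi_0)$ and $q_{t_1}(\xi_1)=q'_{t_1}(\xi_1)=0$, then $q_{t_1}(\xi_1,\cdot)$ is proportional to $\ell$.
\end{lemma}

\begin{proof}
Let $k\ge2$ be the order of the zero $t_0$ of $q_t(\xi_0)$, and choose $w\in V$ with $2\ell(w)=-1$. For small $\epsilon>0$ we have, locally uniformly in $u$,
$$-q_{t_0+\epsilon u}(\xi_0+\epsilon^kw)=\epsilon^k(1-cu^k+O(\epsilon)),\qquad c\neq0.$$
Let $\gamma$ surround the segments from $0$ to two roots $u_1,u_2$ of $1-cu^k$, and no other root. The period over $t_0+\epsilon\gamma$ at $\xi_0+\epsilon^kw$ equals $\epsilon^{1+k/2}(I+O(\epsilon))$, where
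$$I=\pm2(u_1-u_2)\int_0^1\sqrt{1-r^k}\,dr\ne0.$$
Locally in $\epsilon$ the contour can be kept fixed, so this period is an affine function of $\epsilon^k$. Hence $1+k/2=k$, that is $k=2$.

Now let $p$ be the period over a small circle around $t_0$. Inside the circle $t_1$ is the only zero of $q_t(\xi_1)$, and it is double. So $h(t,\xi_1)$ is holomorphic there with one simple zero, and
$$dp(\xi_1)=-\oint\frac{q_t(\xi_1,\cdot)}{h(t,\xi_1)}\,dt=-\frac{2\pi i}{h'(t_1,\xi_1)}\,q_{t_1}(\xi_1,\cdot).$$
The same formula holds at $(t_0,\xi_0)$, and $dp$ is constant on $V$.
\end{proof}

\begin{proposition}\label{prop:periods}
The form $q_t$ has rank at most $1$ on $V$, for all $t$.
\end{proposition}

\begin{proof}
Suppose first that the generic rank is $2$. On a small disc write $q_t=a_tb_t$, with independent linear forms depending holomorphically on $t$, and let $v_t$ span their common kernel. If $a_t'(v_t)=b'_t(v_t)=0$ identically, then the line $\cn v_t$ is constant, which contradicts Lemma \ref{lemm:growth}. So we may assume that $a_t,a_t',b_t$ are independent. Define $\xi_t$ by $a_t(\xi_t)=a_t'(\xi_t)=0$ and $b_t(\xi_t)=1$. Then $q_t(\xi_t)=q_t'(\xi_t)=0$ and $q_t(\xi_t,\cdot)=a_t/2$. By Lemma \ref{lemm:tangent} the direction of $a_t$ is constant, a contradiction.

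Suppose now that the generic rank is $3$, and let $P_t=q_t^{-1}$ be the dual form on $V^*$. The forms $P_t$ are not all proportional, since otherwise the $q_t$ would have a common zero. Choose $t_0$ such that $q_{t_0}$ is non-degenerate and $P_{t_0},P'_{t_0}$ are independent. For $\ell=q_t(\xi,\cdot)$ we have $P_t(\ell)=q_t(\xi)$ and $P_t'(\ell)=-q_t'(\xi)$. By Lemma \ref{lemm:tangent}, the intersection points of the conics $P_t=0$ and $P_t'=0$ do not move for $t$ near $t_0$. Their multiplicities are then constant too, and they add up to $4$.

Near such a point, of multiplicity $k$, write the conic $P_t=0$ as a graph $v=\sigma(t,u)$, with the point at $u=0$. On this graph $P'_t=-(\partial_vP_t)\sigma'$, so $\sigma'(t,u)=O(u^k)$ and hence $\sigma(t,u)-\sigma(t_0,u)=O(u^k)$. Thus, on the smooth conic $P_{t_0}=0$, the form $P_t$ vanishes on the whole zero divisor of $P'_{t_0}$. It follows that $P_t$ lies in the span of $P_{t_0}$ and $P'_{t_0}$. By analytic continuation this holds whenever $q_t$ is non-degenerate.

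We show that such a pencil is incompatible with Lemma \ref{lemm:growth}. Choose $t_j\to\infty$ on the ray of that lemma such that $[P_{t_j}]$ converges to a point $[S_0]$ of the pencil without being equal to it. Let $S_0,S_1$ be a basis for the pencil and put
$$N(s)=\adj(S_0+sS_1)=N_0+sN_1+s^2N_2.$$
All $q_t$ lie in the span of $N_0,N_1,N_2$, so these three forms have no common non-trivial zero. In particular $N_0\ne0$. Moreover $q_{t_j}$ is proportional to $N(s_j)$, where $0\neq s_j\to0$. Hence
\begin{equation}\label{eq:CS}
N(s_j)(v,w)^2=O\big(N(s_j)(v)\,N(s_j)(w)\big)\qquad(v,w\in V\setminus\{0\}).
\end{equation}
By (\ref{eq:CS}) every zero of $N_0$ lies in its kernel, so $N_0$ has rank $1$ and $S_0$ has rank $2$. Choose a basis with $S_0=\diag(1,1,0)$, and let $c$ be the $(3,3)$-entry of $S_1$. On the plane spanned by the first two basis vectors of $V$ we find
$$N(s)=cs\,I+O(s^2).$$
If $c=0$, then a zero of $N_2$ in this plane is a common zero of the three forms. If $c\ne0$, then $v=(1,i,0)$ and $w=(1,-i,0)$ in (\ref{eq:CS}) give $s_j^2=O(s_j^4)$. Both are impossible.
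\end{proof}

\section{The Classification}

We can now prove our main result and describe its consequences.

\begin{theorem}\label{theo:main}
Let $G$ be a simply connected Lie group with a left-invariant metric, whose Lie algebra has an Abelian ideal $\n\neq0$ of codimension one. Let $e_0$ be a unit normal to $\n$ and $A=\ad_{e_0}|_\n$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] Some connected open subset of $G$ admits a non-constant harmonic morphism to a surface.
\item[(ii)] There is a submersive harmonic morphism $G\to\cn$ whose fibres form a left-invariant foliation.
\item[(iii)] The transpose $A^\top$ has an isotropic eigenvector in $\n^\cn$, or $\trace A$ is an eigenvalue of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:existence}, (iii) implies (ii), and (ii) clearly implies (i). Suppose that (i) holds and (iii) fails, so that (H) is satisfied. Propositions \ref{prop:admissible} and \ref{prop:minimal} give an admissible subspace $W$ with linear periods and $\dim W\ge3$. By Lemma \ref{lemm:rank}, it contains a $3$-dimensional subspace on which some $q_t$ has rank at least $2$. This contradicts Proposition \ref{prop:periods}.
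\end{proof}

\begin{corollary}\label{coro:groups}
Let $G$ and $A$ be as in Theorem \ref{theo:main}. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\trace A$ is an eigenvalue of $A$, or $A$ has a complex eigenspace of dimension at least $2$. Then every left-invariant metric admits a non-constant harmonic morphism $G\to\cn$.
\item[(ii)] All eigenvalues of $A$ are real, different from $\trace A$, and have $1$-dimensional eigenspaces. Then no left-invariant metric admits a non-constant local harmonic morphism to a surface.
\item[(iii)] In the remaining case, the left-invariant metrics admitting such a map form a non-empty proper algebraic subset.
\end{enumerate}
\end{corollary}

\begin{proof}
A change of metric multiplies $A$ by a non-zero constant, so the eigenspaces of $A^\top$ in $(\n^\cn)^*$ do not depend on the metric. An eigenspace of dimension at least $2$ always contains an isotropic vector, and a line spanned by a real vector never does. For a non-real eigenvalue, an eigenvector $\xi_1+i\xi_2$ has independent real and imaginary parts. It is isotropic exactly when these are orthogonal and of equal length.
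\end{proof}

\begin{example}
Let $\dim G=3$. Then $\trace A$ is an eigenvalue if and only if $\det A=0$, that is, if and only if the Lie algebra has a centre. The transpose has an isotropic eigenvector if and only if the symmetric part of $A$ is scalar, and then the curvature is constant. This recovers Theorem 13.6 of \cite{GS1}.
\end{example}

\begin{example}
Let $n\ge2$ and $A=\diag(\lambda_1,\dots,\lambda_n)$ with $1=\lambda_1<\dots<\lambda_n$. This is an $(n-1)$-parameter family of groups of dimension $n+1$, all in case (ii) of Corollary \ref{coro:groups}. With its standard metric each $G_A$ has negative sectional curvature.
\end{example}

\begin{example}
Let $e^A\in\mathbf{SL}_n(\zn)$ have distinct positive eigenvalues different from $1$, with $A$ its real logarithm. Such matrices exist for all $n\ge2$: take a sum of companion matrices of distinct polynomials among $x^2-kx+1$, $k\ge3$, and $x^3-6x^2+5x-1$. Then $\trace A=0$ is not an eigenvalue, and $\zn\ltimes\zn^n$ is a lattice in $G_A$. The compact quotient has no non-constant local harmonic morphism to a surface, for any metric induced by a left-invariant one.
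\end{example}

\section{General Solvable Lie Groups}\label{sec:general}

Let $G$ be any $m$-dimensional solvable Lie group with a left-invariant metric. In this section $\g$ denotes its \emph{complexified} Lie algebra, and we work on the local complex group.

An irreducible algebraic cone $X\subset\g$ is \emph{involutive} if $\ip Z{[u,v]}=0$ for all smooth points $Z\in X$ and all $u,v\perp T_ZX$. A line $\cn Y$ is involutive exactly when $Y^\perp$ is a subalgebra.

\begin{lemma}\label{lemm:line}
Every non-zero involutive cone $X$ contains an involutive line.
\end{lemma}

\begin{proof}
It suffices to find an involutive subcone of codimension one when $\dim X\ge2$. By Lie's theorem $\g$ has a complete flag of ideals. Take $e$ in the first ideal of the flag which is not orthogonal to $X$, and put $f=\ip e\cdot$. Then $f$ does not vanish identically on $X$, and there is a linear form $\chi$ with
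$$\ip Z{[u,e]}=\chi(u)f(Z)\qquad(Z\in X,\ u\in\g).$$

Let $X_1$ be a component of $X\cap\{f=0\}$. The normalization of $X$ is smooth in codimension one. So, near a generic point of $X_1$, a branch of $X$ has a holomorphic parametrization $Z(y,s)$ such that $Z(\cdot,0)$ is a chart of $X_1$ and $f(Z(y,s))=s^k$. We may take $Z$ to be an immersion into the smooth part of $X$ for $s\ne0$.

Fix $y$. Extend vectors $u,v$ normal to $X_1$ at $Z(y,0)$ holomorphically in $s$, keeping them orthogonal to all $\partial Z/\partial y_i$. Put
$$a=\frac{\ip u{\partial_sZ}}{ks^{k-1}},\qquad b=\frac{\ip v{\partial_sZ}}{ks^{k-1}}.$$
For $s\neq0$ the vectors $u-ae$ and $v-be$ are normal to $X$. Therefore
$$\ip Z{[u,v]}=\big(b\chi(u)-a\chi(v)\big)s^k=O(s).$$
Letting $s\to0$ shows that $X_1$ is involutive.
\end{proof}

Let $Y\in\g$ be isotropic and $Y^\perp$ be a subalgebra. Then $\ad_Y^\top Y=\lambda Y$ for some $\lambda\in\cn$. The space $E=Y^\perp/\cn Y$ inherits a non-degenerate scalar product, and $\ad_Y$ induces an operator $T$ on $E$.

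\begin{theorem}\label{theo:general}
Suppose that $G$ admits a non-constant local harmonic morphism to a surface. Then there exist $Y$ as above, a $T^\top$-invariant subspace $U\subset E$, and a symmetric bilinear form $C$ on $U$ with
\begin{equation}\label{eq:Lyapunov}
C(T^\top v,w)+C(v,T^\top w)-\lambda\,C(v,w)=\ip vw\qquad(v,w\in U),
\end{equation}
such that $C$ is degenerate or
\begin{equation}\label{eq:trace}
\trace\big((2T^\top-\lambda)|_U\big)=\trace T.
\end{equation}
\end{theorem}

\begin{proof}
Let $\phi$ be a complex-valued solution without critical points. Regard $Z=\operatorname{grad}\phi$ as a $\g$-valued function by left translation. As $d\phi$ is closed,
\begin{equation}\label{eq:closed}
\ip{u(Z)}v-\ip{v(Z)}u=\ip Z{[u,v]}\qquad(u,v\in\g).
\end{equation}
Let $X$ be the Zariski closure of the cone over the image of $Z$. It is irreducible and its non-zero elements are isotropic. The derivatives $u(Z)$ are tangent to $X$, so $X$ is involutive by (\ref{eq:closed}). Lemma \ref{lemm:line} gives an isotropic $Y\in X$ such that $Y^\perp$ is a subalgebra.

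In the left trivialization, geodesics and their variations $(u,w)\in\g\oplus\g$ satisfy
\begin{equation}\label{eq:Jacobi}
\dot Z=\ad_Z^\top Z,\qquad\dot u=w-[Z,u],\qquad\dot w=\ad_w^\top Z+\ad_Z^\top w.
\end{equation}
This flow preserves the subspace $Z^\perp\oplus Z^\perp$ and the symplectic form
$$\omega_Z((u_1,w_1),(u_2,w_2))=\ip{w_1}{u_2}-\ip{w_2}{u_1}-\ip Z{[u_1,u_2]}.$$
Let $Z$ be isotropic and $\Lambda\subset Z^\perp\oplus Z^\perp$ be Lagrangian for $\omega_Z$. Call $(Z,\Lambda)$ a \emph{good pair} if $\det\ip{u_i}{u_j}$ is constant along the geodesic, for any $m-2$ solutions $(u_i,w_i)$ of (\ref{eq:Jacobi}) starting in $\Lambda$. By Taylor expansion this condition is Zariski closed. It is invariant under the flow, and under simultaneous scaling of $Z$ and $w$.

The solution $\phi$ gives good pairs, namely
$$\Lambda=\{(u,u(Z)+cZ)\ |\ u\perp Z,\ c\in\cn\}.$$
Indeed, $\Lambda$ is Lagrangian by (\ref{eq:closed}). The integral curves of $\operatorname{grad}\phi$ are geodesics, and its flow preserves $\phi$ and the volume form. If the $u_i$ and a vector $\nu$ with $d\phi(\nu)=1$ are transported by this flow, then
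$$\det\ip{u_i}{u_j}=-\operatorname{vol}(\nu,Z,u_1,\dots,u_{m-2})^2$$
is constant. The term $cZ$ only adds multiples of $Z$ to the $u_i$, which does not affect the determinant.

Grassmannians are projective, so the vectors $Z$ occurring in good pairs form a Zariski closed subset of $\g\setminus\{0\}$. This contains $X\setminus\{0\}$. Hence the $\Lambda$ for which $(Y,\Lambda)$ is good form a non-empty projective variety.

After a change of parameter, the geodesic starting at $Y$ has $Z=e^{\lambda r}Y$. Divide $w$ by $e^{\lambda r}$. Then (\ref{eq:Jacobi}) becomes a linear system with constant coefficients, whose flow preserves this variety. Borel's theorem \cite[10.4]{Bor} states that a connected solvable linear algebraic group acting on a non-empty projective variety has a fixed point. Applied to the Zariski closure of the flow, it yields an invariant good $\Lambda$.

The vectors $(Y,0)$ and $(0,Y)$ are $\omega_Y$-orthogonal to $Y^\perp\oplus Y^\perp$, so they lie in $\Lambda$. Thus $\Lambda$ descends to a Lagrangian subspace $\bar\Lambda$ of $E\oplus E$, with its standard symplectic form. For $w\in Y^\perp$ the vector $\ad_w^\top Y$ is a multiple of $Y$, so the induced system is
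$$\frac{du}{dr}=w-Tu,\qquad\frac{dw}{dr}=(T^\top-\lambda)w.$$
Let $U$ be the projection of $\bar\Lambda$ to the second factor. Then $U$ is $T^\top$-invariant and $\bar\Lambda\cap(E\oplus0)=U^\perp\oplus0$. Setting $C(v,w)=\ip uw$ for $(u,v)\in\bar\Lambda$ defines a symmetric form on $U$, and the invariance of $\bar\Lambda$ gives (\ref{eq:Lyapunov}).

If $C$ is non-degenerate, then $\bar\Lambda$ projects isomorphically onto the first factor. For a basis of $\bar\Lambda$, the determinant $\det\ip{u_i}{u_j}$ is then a non-zero multiple of $e^{2\theta r}$, where
$$\theta=-\trace T|_{U^\perp}+\trace(T^\top-\lambda)|_U=-\trace T+\trace(2T^\top-\lambda)|_U$$
is the trace of the system on $\bar\Lambda$. The pair is good, so $\theta=0$.
\end{proof}

The case $U=0$ is that of left-invariant solutions. Indeed, as $Y^\perp$ is integrable, there are local functions with $\operatorname{grad}\phi=cY$, and these satisfy $\tau(\phi)=-c\trace T$. Conjecture \ref{conj} thus asserts that one can always take $U=0$.

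\section{A $5$-dimensional Einstein Solvmanifold}

Let $S$ be the simply connected solvable Lie group whose Lie algebra has an orthonormal basis $e_0,\dots,e_4$ with the non-zero brackets
$$[e_0,e_j]=je_j\quad(j=1,\dots,4),\qquad[e_1,e_2]=\sqrt{20}\,e_3,\qquad[e_1,e_3]=\sqrt{20}\,e_4.$$
It satisfies $\operatorname{Ric}=-30g$. Up to scale, this is the Einstein manifold of Alekseevsky \cite{Ale} studied by Nordstr\"om in \cite{Nor2}.

\begin{theorem}\label{theo:Einstein}
Every local harmonic morphism from $S$ to a surface is constant. No homogeneous Einstein manifold of dimension $2$, $3$ or $4$ has this property.
\end{theorem}

\begin{proof}
We show that the conclusion of Theorem \ref{theo:general} fails. Let $\n$ be the complex span of $e_1,\dots,e_4$, and let $Y$ be isotropic with $Y^\perp$ a subalgebra. Then $Y^\perp\cap\n$ is a subalgebra of codimension one in the nilpotent algebra $\n$, so it contains $[\n,\n]$. Its image in $\n/[\n,\n]$ is invariant under $\ad_{e_0}$. Hence, up to scale, $Y=e_0\pm ie_p$ with $p\in\{1,2\}$, and $\lambda=p$.

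The $e_j$ with $j\neq0,p$ form an orthonormal basis for $E$, and $T^\top$ has these indices $j$ as its eigenvalues. So $U$ is spanned by some of the eigenvectors $v_j$, and (\ref{eq:Lyapunov}) becomes
\begin{equation}\label{eq:entries}
(j+k-p)\,C(v_j,v_k)=\ip{v_j}{v_k}.
\end{equation}
Put $b=\pm i\sqrt{20}$, with the same sign as in $Y$.

If $p=1$, then $Te_2=2e_2+be_3$, $Te_3=3e_3+be_4$ and $Te_4=4e_4$. We can take
$$v_2=e_2,\qquad v_3=be_2+e_3,\qquad v_4=-10e_2+be_3+e_4.$$
By (\ref{eq:entries}), $C$ is a principal submatrix of
$$\begin{pmatrix}1/3&b/4&-2\\ b/4&-19/5&-3b/2\\ -2&-3b/2&81/7\end{pmatrix}.$$
The principal minors of order two are $-1/60$, $-1/7$ and $36/35$, and the determinant is $1/140$. So $C$ is non-degenerate. Condition (\ref{eq:trace}) requires a subset of $\{3,5,7\}$ with sum $9$, and there is none.

If $p=2$, then $Te_1=e_1-be_3$, $Te_3=3e_3$ and $Te_4=4e_4$. We can take
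$$v_1=e_1,\qquad v_3=e_3-\tfrac b2e_1,\qquad v_4=e_4.$$
Equation (\ref{eq:entries}) with $j=k=1$ shows that $v_1\notin U$. So $C$ is a principal submatrix of $\diag(-1,1/6)$ and is non-degenerate. Condition (\ref{eq:trace}) requires a subset of $\{4,6\}$ with sum $8$, and again there is none.

Finally, Einstein manifolds of dimension $2$ or $3$ have constant curvature. Homogeneous ones of dimension $4$ are locally symmetric by Jensen's theorem \cite{Jen}, so they have constant curvature or are locally K\"ahler. All these spaces carry non-constant local harmonic morphisms to $\cn$, see \cite{BW-book}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} D. V. Alekseevsky, \emph{Homogeneous Riemannian spaces of negative curvature}, Mat. Sb. {\bf 96} (1975), 93--117.

\bibitem{BW} P. Baird and J. C. Wood, \emph{Harmonic morphisms, Seifert fibre spaces and conformal foliations}, Proc. London Math. Soc. {\bf 64} (1992), 170--196.

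\bibitem{BW-book} P. Baird and J. C. Wood, \emph{Harmonic Morphisms Between Riemannian Manifolds}, London Math. Soc. Monogr. {\bf 29}, Oxford Univ. Press (2003).

\bibitem{Bor} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer (1991).

\bibitem{Bur} F. E. Burstall, \emph{Harmonic Riemannian submersions between Riemannian symmetric spaces of noncompact type}, Bull. Lond. Math. Soc. {\bf 56} (2024), 3634--3642.

\bibitem{Fug} B. Fuglede, \emph{Harmonic morphisms between Riemannian manifolds}, Ann. Inst. Fourier {\bf 28} (1978), 107--144.

\bibitem{Gab} O. Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. {\bf 103} (1981), 445--468.

\bibitem{GM} S. Gudmundsson and T. J. Munn, \emph{Complex-valued harmonic morphisms on isotropy irreducible homogeneous spaces}, arXiv:2612.13304.

\bibitem{GN} S. Gudmundsson and J. Nordstr\"om, \emph{Harmonic morphisms from homogeneous Hadamard manifolds}, arXiv:1004.1082.

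\bibitem{GS1} S. Gudmundsson and M. Svensson, \emph{Harmonic morphisms from solvable Lie groups}, Math. Proc. Cambridge Philos. Soc. {\bf 147} (2009), 389--408. Theorem numbers refer to arXiv:0708.0136.

\bibitem{GS2} S. Gudmundsson and M. Svensson, \emph{On the existence of harmonic morphisms from three-dimensional Lie groups}, Contemp. Math. {\bf 542} (2011), 279--284.

\bibitem{Ish} T. Ishihara, \emph{A mapping of Riemannian manifolds which preserves harmonic functions}, J. Math. Kyoto Univ. {\bf 19} (1979), 215--229.

\bibitem{Jen} G. R. Jensen, \emph{Homogeneous Einstein spaces of dimension four}, J. Differential Geom. {\bf 3} (1969), 309--349.

\bibitem{MR} J. J. Morales-Ruiz and J.-P. Ramis, \emph{Galoisian obstructions to integrability of Hamiltonian systems}, Methods Appl. Anal. {\bf 8} (2001), 33--95.

\bibitem{Nor1} J. Nordstr\"om, \emph{Riemannian Lie groups with no left-invariant complex-valued harmonic morphisms}, Ann. Global Anal. Geom. {\bf 45} (2014), 1--10.

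\bibitem{Nor2} J. Nordstr\"om, \emph{Curvature conditions for complex-valued harmonic morphisms}, arXiv:1402.4985.

\end{thebibliography}

\end{document}
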